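\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cont}{\mathcal C_{\mathcal H}}

\title[Spectral inequalities on small sets]{A short proof of the spectral inequality\\ on small sets for Lipschitz metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and Moyano proved that on a compact $d$-dimensional manifold with a Lipschitz metric, with or without boundary, a sum $\phi$ of eigenfunctions with frequencies at most $\Lambda$ is controlled, up to a factor $Ce^{D\Lambda}$, by its values on any set of positive $(d-\delta)$-dimensional Hausdorff content, where $\delta>0$ depends only on $d$. Their proof rests on the Logunov--Malinnikova theorem for gradients, on the Jerison--Lebeau inequality, and on the construction of a double manifold. We give a short proof of the full statement which needs none of the three. The only unique continuation results used are the classical three ball inequality and the monotonicity of the doubling index. The proof bounds the integral of $-\log|\phi|$ against a Frostman measure by a geometric series.
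\end{abstract}

\maketitle

\section{Introduction}

This note is about the size, on small sets, of finite sums of eigenfunctions. Let $M$ be a compact connected manifold of dimension $d\geq1$ and of class $W^{2,\infty}$, possibly with boundary. It carries a Lipschitz metric $g$ and a positive Lipschitz density $\kappa$, and we set
\[
\Delta=\frac1\kappa\dv\bigl(\kappa g^{-1}\nabla\,\cdot\,\bigr).
\]
If $\partial M\neq\emptyset$ we impose the Dirichlet or the Neumann condition, that is, the form domain is $H^1_0(M)$ or $H^1(M)$. Fix a real orthonormal basis $(e_k)$ of $L^2(M,\kappa\,dx)$ with $-\Delta e_k=\lambda_k^2e_k$ and $\lambda_k\geq0$. For $\Lambda>0$, the problem is to bound a sum
\begin{equation}\label{sum}
\phi=\sum_{\lambda_k\leq\Lambda}a_ke_k,\qquad a_k\in\mathbb C,
\end{equation}
on the whole of $M$ in terms of its restriction to a subset $E$.

For open sets $E$, the bound with a loss $Ce^{D\Lambda}$ goes back to Lebeau--Robbiano~\cite{LR} and Jerison--Lebeau~\cite{JL}. Sets of positive measure were treated in~\cite{AEWZ} under an analyticity assumption. Burq and Moyano removed this assumption and reached some sets of measure zero. To state their result, write $|E|$ for the Riemannian volume of $E$, and
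\[
\cont^s(E)=\inf\Bigl\{\sum_jr_j^s;\ E\subset\bigcup_jB(x_j,r_j)\Bigr\}
\]
for its Hausdorff content. Charts are bi-Lipschitz, so computing these quantities in a fixed finite atlas only changes the constants below.

\begin{thm}[{\cite[Theorem 1]{BM}}]\label{main}
There is $\delta\in(0,1)$, depending only on $d$, with the following property. Given $m>0$, one can find $C,D>0$ such that, for all $\Lambda>0$ and all $\phi$ of the form~\eqref{sum},
\begin{align}
\|\phi\|_{L^\infty(M)}&\leq Ce^{D\Lambda}\|\phi\|_{L^1(E_1)}&&\text{whenever }|E_1|\geq m,\label{meas}\\
\|\phi\|_{L^\infty(M)}&\leq Ce^{D\Lambda}\sup_{E_2}|\phi|&&\text{whenever }\cont^{d-\delta}(E_2)>m.\label{haus}
\end{align}
\end{thm}

Our purpose is to give a simpler proof. Call a Borel measure $\mu$ an \emph{$s$-Frostman measure} if $\mu(B(x,r))\leq r^s$ for every ball. Both inequalities will be read off from the next estimate.

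\begin{thm}\label{logthm}
There are $\delta\in(0,1)$, depending only on $d$, and $C>0$, depending only on $(M,g,\kappa)$, such that for every $(d-\delta)$-Frostman measure $\mu$ on $M$ and every $\phi\neq0$ of the form~\eqref{sum},
\[
\int_M\log\frac{\|\phi\|_{L^\infty(M)}}{|\phi|}\,d\mu\leq C(1+\Lambda).
\]
\end{thm}

\begin{rem}
Connectedness is implicit in~\cite{BM}, and is clearly necessary. As in~\cite{BM}, the sets may approach $\partial M$ and the exponent $\delta$ is small. For the Euclidean Laplacian every $\delta<1$ is allowed~\cite{GLMO}; we do not address the optimal range. The results of~\cite{BM} on the heat equation are derived there from Theorem~\ref{main}, and we do not revisit that derivation.
\end{rem}

The proof in~\cite{BM} lifts $\phi$ to a solution $u(t,x)$ of an elliptic equation with Cauchy data $(0,\phi)$ on $\{t=0\}$, as in~\cite{JL}. It then applies the theorem of Logunov and Malinnikova on the propagation of smallness for gradients~\cite[Theorem 5.1]{LM}. Later versions, such as~\cite{DLR}, quote the same theorem. That theorem relies on Logunov's count of the cubes with large doubling index~\cite{Lo1,Lo2}, on the estimates of Cheeger, Naber and Valtorta for critical sets~\cite{CNV}, and on a double induction.

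This machinery is not needed here, because the observation set lies in a hyperplane on which $u$ vanishes. Cut a cube of this hyperplane into $K^d$ equal cubes, and consider the one where $|\phi|$ attains its maximum. Either its doubling index is at most half that of the parent, or $|\phi|$ is nearly constant on it and it can be discarded. The sum of the doubling indices over the $k$-th generation therefore grows at most like $(K^d-\frac12)^k$, whereas a Frostman measure gives each cube a mass at most $K^{-k(d-\delta)}$. For small $\delta$ the resulting geometric series converges, and it bounds the integral of $-\log|\phi|$. The same bound carries information from one chart to the next, so no inequality for open sets has to be proved first.

Several ingredients are borrowed. The maximal doubling index, and the idea of following it through generations of cubes, come from~\cite{Lo1,LM}. The alternative just described, Lemma~\ref{children}(ii), is a flat version of the two hyperplane lemmas of Logunov, Malinnikova, Nadirashvili and Nazarov~\cite[Lemmas 7 and 8]{LMNN}, which descend from~\cite[Lemma 4.1]{Lo1} and are related to Tolsa's work~\cite{To}. Gallegos~\cite{Ga} extended them to Lipschitz coefficients and deduced a dimension bound for boundary singular sets. That paper and~\cite{LMNN} are the closest in method to ours. Lemma~\ref{cauchy} is the classical stability of the Cauchy problem~\cite{Lin}, proved by the extension argument of~\cite{ARRV}. The coordinates of Section~\ref{sec.4} are a simplified form of those of~\cite{BM}; see also~\cite{AE}. We prove all these lemmas in the form we need. What we believe to be new is that they suffice for Theorem~\ref{main}, through the summation which gives Theorem~\ref{logthm}.

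The note is organised as follows. Section~\ref{sec.2} reduces both theorems to a local estimate, Proposition~\ref{local}. Section~\ref{sec.3} proves this estimate from the three classical facts listed in Section~\ref{sec.3.1}. Section~\ref{sec.4} supplies the local reflection used at boundary points.

\section{From a local estimate to the spectral inequalities}\label{sec.2}

In this section the constants may depend on $(M,g,\kappa)$, unless stated otherwise. The eigenfunctions are continuous on $M$, boundary included, by elliptic regularity and Proposition~\ref{reflect}.

\subsection{The logarithmic estimate implies the spectral inequalities}
Assume Theorem~\ref{logthm}, put $s=d-\delta$, and normalise $\|\phi\|_{L^\infty(M)}=1$. A fixed multiple of the volume is an $s$-Frostman measure. Hence, by Jensen's inequality,
\[
\frac1{|E_1|}\int_{E_1}|\phi|\geq\exp\Bigl(-\frac1{|E_1|}\int_{E_1}\log\frac1{|\phi|}\Bigr)\geq e^{-C(1+\Lambda)/m},
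\]
which gives~\eqref{meas}.

For~\eqref{haus} we may replace $E_2$ by its closure. Frostman's lemma \cite[Theorem 8.8]{Ma} says that a compact set $F\subset\R^d$ carries an $s$-Frostman measure of mass at least $c_d\,\cont^s(F)$. Cover $M$ by finitely many fixed compact coordinate patches, and apply the lemma in the patch where $E_2$ has the largest content. Since the content is subadditive, we get an $s$-Frostman measure $\mu$ on $M$, carried by $E_2$, of mass at least $cm$. Then
\[
cm\log\frac1{\sup_{E_2}|\phi|}\leq\int_M\log\frac1{|\phi|}\,d\mu\leq C(1+\Lambda),
\]
which is~\eqref{haus}.

\subsection{The local estimate}
Points of $\R^{1+d}$ are written $X=(t,x)$. By a \emph{solution} in a ball $B\subset\R^{1+d}$ of radius at most $10$, we mean a real function $u\in H^1(B)$ such that $\dv(A\nabla u)=0$ weakly, for a symmetric matrix $A$ satisfying
\begin{equation}\label{class}
\tfrac12\,\mathrm{Id}\leq A(X)\leq2\,\mathrm{Id},\qquad\|A(X)-A(Y)\|\leq|X-Y|.
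\end{equation}
Solutions are of class $C^1$. All our cubes are half-open cubes of $\R^d$, and $Q_0$ denotes the cube of diameter $1$ centred at the origin.

\begin{prop}\label{local}
There are $\delta\in(0,1)$ and $C>0$, depending only on $d$, such that the following holds. Let $u$ be a solution in $B(0,5)$ which vanishes on $\{t=0\}$, and let $\varphi=\partial_tu(0,\cdot)$. Assume that, for some $L\geq1$,
\[
\sup_{B(0,5)}|u|\leq e^L,\qquad\sup_{Q_0}|\varphi|\geq e^{-L}.
\]
Then, for every $(d-\delta)$-Frostman measure $\mu$ on $\R^d$,
\[
\int_{Q_0}\log^+\frac1{|\varphi|}\,d\mu\leq CL.
\]
\end{prop}

\subsection{Proof of the logarithmic estimate}
We deduce Theorem~\ref{logthm}, with the same $\delta$. Multiply $\phi$ by a constant so that $|\phi|\leq1$ and $\phi=1$ at some point. Passing to the real part, we may assume that $\phi$ is real. Set
\[
v=\log\frac1{|\phi|}\geq0.
\]

Let $p\in M$. There are coordinates centred at $p$ in which
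\begin{equation}\label{eigen}
-\dv(\kappa g^{-1}\nabla e_k)=\lambda_k^2\kappa e_k\quad\text{for all }k,
\end{equation}
in a fixed neighbourhood of $0\in\R^d$, with $g$ and $\kappa$ Lipschitz. This is obvious if $p\notin\partial M$. If $p\in\partial M$, it holds after the extension by reflection of Proposition~\ref{reflect}. A linear change of coordinates gives in addition $g(0)=\mathrm{Id}$. For $0<\epsilon<1/10$ put
\[
u(t,x)=\sum_{\lambda_k\leq\Lambda}a_k\frac{\sinh(\epsilon\lambda_kt)}{\epsilon\lambda_k}\,e_k(\epsilon x),
\]
where the quotient means $t$ if $\lambda_k=0$. Then $u(0,x)=0$, $\partial_tu(0,x)=\phi(\epsilon x)$, and
\[
\dv(A\nabla u)=0,\qquad A(t,x)=\frac{\kappa(\epsilon x)}{\kappa(0)}\begin{pmatrix}1&0\\0&g^{-1}(\epsilon x)\end{pmatrix}.
\]
Since $A(0)=\mathrm{Id}$ and the Lipschitz constant of $A$ is $O(\epsilon)$, we can fix $\epsilon=\epsilon(p)$ so that $u$ is a solution in $B(0,10)$. For $|t|\leq10$ the quotients are bounded by $10e^\Lambda$. The local bound~\eqref{bound} below and the orthogonality of the $e_k$ thus give
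\[
\sup_{B(0,5)}|u|\leq C\|u\|_{L^2(B(0,10))}\leq Ce^\Lambda\|\phi\|_{L^2(M)}\leq Ce^\Lambda.
\]
(At a boundary point, reflection multiplies the local $L^2$ norms by a fixed factor at most.)

Let $U_p$ be the open set of the points of $M$ whose coordinates lie in the interior of $\epsilon Q_0$. If $\mu$ is a $(d-\delta)$-Frostman measure on $M$, the image of $\mu|_{U_p}$ in the rescaled coordinates is again one, up to a fixed factor. Proposition~\ref{local}, with $L=C(1+\Lambda)+\inf_{U_p}v$, yields
\begin{equation}\label{harnack}
\int_{U_p}v\,d\mu\leq C\Bigl(1+\Lambda+\inf_{U_p}v\Bigr).
\end{equation}
There is nothing to prove here if the infimum is infinite.

Choose, independently of $\phi$, a finite cover $U_1,\dots,U_I$ of $M$ by such sets. If $U_i$ meets $U_j$, their intersection has positive volume. Taking for $\mu$ a multiple of the volume in~\eqref{harnack}, we find
\[
\inf_{U_i}v\leq\frac1{|U_i\cap U_j|}\int_{U_j}v\leq C\Bigl(1+\Lambda+\inf_{U_j}v\Bigr).
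\]
One of the infima is zero and $M$ is connected, so at most $I$ applications of this inequality give $\inf_{U_j}v\leq C(1+\Lambda)$ for every $j$. Summing~\eqref{harnack} over the cover proves Theorem~\ref{logthm}. \qed

\section{Propagation of smallness from a hyperplane}\label{sec.3}

This section contains the proof of Proposition~\ref{local}. From now on the constants depend only on $d$, unless stated otherwise.

\subsection{Three classical estimates}\label{sec.3.1}
Write $|h|_B=(|B|^{-1}\int_Bh^2)^{1/2}$. Let $h$ be a bounded or square integrable solution in $B=B(X,2r)$, in the sense of Section~\ref{sec.2}, and let $\frac12B=B(X,r)$.

\smallskip\noindent\emph{Interior regularity} \cite[Chapter 8]{GT}. For $Y\neq Z$ in the closure of $\frac12B$,
\begin{gather}
|h(Y)|\leq C|h|_B,\label{bound}\\
r|\nabla h(Y)|+r^{3/2}\,\frac{|\nabla h(Y)-\nabla h(Z)|}{|Y-Z|^{1/2}}\leq C\sup_B|h|.\label{schauder}
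\end{gather}

\smallskip\noindent\emph{The three ball inequality} (\cite[Section 5]{ARRV}, \cite[Section 2.2]{LM2}). For $\theta>0$ there are $C>0$ and $\alpha\in(0,1)$, depending on $d$ and $\theta$, such that for any ball $B'\subset B$ of radius at least $\theta r$,
\begin{equation}\label{three}
\sup_{\frac12B}|h|\leq C\,|h|_{B'}^\alpha\,|h|_B^{1-\alpha}.
\end{equation}

\smallskip\noindent\emph{Monotonicity of the doubling index} (Garofalo--Lin~\cite{GL}; for this form see \cite[Section 2.3]{LM} and \cite[Section 2.3]{LM2}). If $h\not\equiv0$ and $0<\rho\leq r/2$, then
\begin{equation}\label{mono}
\log\frac{\sup_{B(X,2\rho)}|h|}{\sup_{B(X,\rho)}|h|}\leq C\Bigl(1+\log\frac{\sup_{B(X,2r)}|h|}{\sup_{B(X,r)}|h|}\Bigr).
\end{equation}

\subsection{The doubling index and the Cauchy data}
Let $u$, $\varphi$ and $L$ be as in Proposition~\ref{local}. By~\eqref{three}, $u$ does not vanish identically on any ball. For $x\in Q_0$ and admissible radii, set
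\[
S(x,r)=\sup_{B((0,x),r)}|u|,\qquad N(x,r)=\log\frac{S(x,2r)}{S(x,r)}\geq0.
\]
These are defined for $r\leq4$ and $r\leq2$ respectively. By~\eqref{schauder},
\begin{equation}\label{grad}
r|\varphi(y)|\leq CS(x,2r)\qquad\text{if }|y-x|\leq r\leq1.
\end{equation}
For a cube $Q\subset Q_0$ with centre $x_Q$ and diameter $\ell$, define
\[
P(Q)=\sup_Q|\varphi|,\qquad N(Q)=1+\sup_{x\in Q,\ r\leq\ell}N(x,r).
\]
Clearly $1\leq N(q)\leq N(Q)$ when $q\subset Q$. For $x\in Q_0$ we have $S(x,4)\leq e^L$, and $S(x,2)\geq e^{-L}/C$ by~\eqref{grad}. Thus $N(x,2)\leq CL$, and~\eqref{mono} gives
\begin{equation}\label{top}
N(Q_0)\leq CL.
\end{equation}

The first lemma is a converse to~\eqref{grad}.

\begin{lem}\label{cauchy}
For every cube $Q\subset Q_0$ of diameter $\ell$,
\[
S(x_Q,2\ell)\leq e^{CN(Q)}\,\ell\,P(Q).
\]
\end{lem}

\begin{proof}
The statement and the class~\eqref{class} are preserved by translation and magnification. We may therefore assume that $x_Q=0$, $\ell=1$ and $S(0,2)=1$. Then $P=P(Q)\leq C$ by~\eqref{grad}.

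Let $B\subset\R^{1+d}$ be the ball of radius $1/(2\sqrt d)$ centred at $0$, whose trace on $\{t=0\}$ lies in $Q$. On this hyperplane $u=0$ and $\nabla u=(\varphi,0)$. Hence $u^+=u1_{t>0}$ belongs to $H^1(B)$, and the divergence theorem gives
\[
\int_BA\nabla u^+\cdot\nabla\chi=-\int_{B\cap\{t=0\}}A_{tt}\,\varphi\,\chi\,dx,\qquad\chi\in C_0^\infty(B).
\]
By the trace theorem the right hand side is bounded by $CP\|\chi\|_{H^1}$. The Lax--Milgram lemma then provides $f\in H^1_0(B)$, with $\|f\|_{H^1}\leq CP$, such that $h=u^+-f$ is a solution in $B$.

We have $|h|_B\leq C$, and $h=-f$ in $\{t<0\}$. Applying~\eqref{three} to $h$, with a fixed ball $B'$ in the lower half of $B$, we get $|h|\leq CP^\alpha$ in $\frac12B$. Since $u=h+f$ in $\{t>0\}$, it follows that $|u|_{B''}\leq CP^\alpha$ for a fixed ball $B''$ in the upper half of $\frac12B$. Now apply~\eqref{three} to $u$ in $B(0,2)$, with the ball $B''$. For some $\beta=\beta(d)>0$ we obtain
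\[
e^{-N(Q)}\leq S(0,1)\leq CP^\beta.
\]
As $N(Q)\geq1$, this gives $P\geq e^{-CN(Q)}$.
\end{proof}

\subsection{From a cube to its children}
Say that a cube $Q$ is \emph{flat} if $|\varphi|\geq\frac12P(Q)$ everywhere on $Q$. Any subcube of a flat cube is flat.

\begin{lem}\label{children}
There is an integer $K\geq2$, depending only on $d$, such that the following holds when a cube $Q\subset Q_0$ is cut into $K^d$ equal cubes, called its children.
\begin{itemize}
\item[(i)] Every child $q$ satisfies $P(q)\geq e^{-CN(Q)}P(Q)$.
\item[(ii)] At least one child $q$ is flat or satisfies $N(q)\leq\frac12N(Q)$.
\end{itemize}
\end{lem}

\begin{proof}
We take $K=2^J$ with $J\geq2$, and begin with (ii). Until $J$ is chosen, the constants do not depend on it. Let $\ell$ be the diameter of $Q$, let $x_*\in\overline Q$ be a point where $|\varphi(x_*)|=P(Q)$, and let $q$ be a child with $x_*\in\overline q$.

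Fix $x\in q$, so that $|x-x_*|\leq\ell/K$. By Lemma~\ref{cauchy}, and by~\eqref{grad} with $r=\ell/K$,
\[
S(x,\ell)\leq S(x_Q,2\ell)\leq e^{CN(Q)}\ell\,|\varphi(x_*)|\leq CKe^{CN(Q)}S(x,2\ell/K).
\]
Taking logarithms, we get
\[
\sum_{j=1}^{J-1}N(x,2^j\ell/K)\leq CN(Q)+J.
\]
One of the terms is therefore at most $C(1+N(Q)/J)$. By~\eqref{mono}, a bound of the same form holds for $N(x,r)$ for all $r\leq\ell/K$. Hence
\begin{equation}\label{large}
N(q)\leq C_1\Bigl(1+\frac{N(Q)}J\Bigr).
\end{equation}
On the other hand, by~\eqref{schauder} and Lemma~\ref{cauchy}, every $x\in q$ satisfies
\begin{equation}\label{small}
|\varphi(x)-\varphi(x_*)|\leq CK^{-1/2}\ell^{-1}S(x_Q,2\ell)\leq K^{-1/2}e^{C_2N(Q)}P(Q).
\end{equation}
Choose $J\geq4C_1$ so large that $K^{-1/2}e^{4C_1C_2}\leq\frac12$. If $N(Q)\geq4C_1$, then~\eqref{large} gives $N(q)\leq\frac12N(Q)$. If $N(Q)<4C_1$, then~\eqref{small} gives $|\varphi|\geq\frac12P(Q)\geq\frac12P(q)$ on $q$, and $q$ is flat. This proves (ii).

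Now let $q$ be any child. We use in turn Lemma~\ref{cauchy} for $q$, the definition of $N(Q)$ at the $J$ radii $2\ell/K,4\ell/K,\dots,\ell$, and~\eqref{grad}:
\[
\ell P(q)\geq e^{-CN(Q)}S(x_q,2\ell/K)\geq e^{-(C+J)N(Q)}S(x_q,2\ell)\geq C^{-1}e^{-(C+J)N(Q)}\ell P(Q).
\]
Since $J$ depends only on $d$ and $N(Q)\geq1$, this proves (i).
\end{proof}

\subsection{Proof of the local estimate}
Define $\delta\in(0,1)$ by
\[
K^{d-\delta}=K^d-\tfrac14.
\]
Subdivide $Q_0$ repeatedly, and let $\mathcal Q_k$ be the $k$-th generation, made of cubes of diameter $K^{-k}$. Put $w(Q)=0$ if $Q$ is flat, and $w(Q)=N(Q)$ otherwise. Every child $q$ of $Q$ satisfies $w(q)\leq w(Q)$, and by Lemma~\ref{children}(ii) one of them satisfies $w(q)\leq\frac12w(Q)$. Together with~\eqref{top}, this gives
\begin{equation}\label{gen}
\sum_{Q\in\mathcal Q_k}w(Q)\leq CL\,\bigl(K^d-\tfrac12\bigr)^k.
\end{equation}

For $x\in Q_0$, let $Q_k(x)$ be the cube of $\mathcal Q_k$ containing $x$. We claim that
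\begin{equation}\label{point}
\log^+\frac1{|\varphi(x)|}\leq L+1+C\sum_{k\geq0}w(Q_k(x)).
\end{equation}
If none of these cubes is flat, every term of the series is at least $1$ and the right hand side is infinite. Otherwise let $Q_n(x)$ be the first flat one. By Lemma~\ref{children}(i) and the assumption $P(Q_0)\geq e^{-L}$,
\[
2|\varphi(x)|\geq P(Q_n(x))\geq e^{-L}\exp\Bigl(-C\sum_{k<n}w(Q_k(x))\Bigr),
\]
and~\eqref{point} follows.

Finally, a $(d-\delta)$-Frostman measure satisfies $\mu(Q)\leq K^{-k(d-\delta)}=(K^d-\frac14)^{-k}$ for $Q\in\mathcal Q_k$. Integrating~\eqref{point} and using~\eqref{gen}, we conclude that
\[
\int_{Q_0}\log^+\frac1{|\varphi|}\,d\mu\leq L+1+CL\sum_{k\geq0}\Bigl(\frac{K^d-\frac12}{K^d-\frac14}\Bigr)^k\leq CL.
\]
Proposition~\ref{local} is proved. \qed

\section{Reflection at the boundary}\label{sec.4}

It remains to justify~\eqref{eigen} at boundary points. Section~\ref{sec.2} uses one chart at a time, so the reflections in different charts need not be compatible and nothing has to be glued.

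\begin{prop}\label{reflect}
Let $p\in\partial M$. There are $W^{2,\infty}$ coordinates $x=(y,z)\in\R\times\R^{d-1}$ centred at $p$, in which $M$ is given by $y\geq0$, and Lipschitz extensions of $g$ and $\kappa$ to a ball around $0$, with the following property. Extend each $e_k$ as an odd function of $y$ in the Dirichlet case, and as an even function of $y$ in the Neumann case. Then $e_k$ is an $H^1$ weak solution of~\eqref{eigen} in this ball.
\end{prop}

\begin{proof}
Start from any boundary chart $(y,z)$ centred at $p$. We first arrange that
\begin{equation}\label{orth}
g^{-1}(dy,dz_j)=0\quad\text{on }\{y=0\},\qquad1\leq j\leq d-1,
\end{equation}
which is an empty condition if $d=1$. Let $b_j(z)$ be the value at $(0,z)$ of $g^{-1}(dy,dz_j)/g^{-1}(dy,dy)$, so that $b=(b_j)$ is Lipschitz. Take $\eta\in C_0^\infty(\R^{d-1})$ with integral $1$, and define near the origin
\[
F(y,z)=y\int b(z+y\zeta)\,\eta(\zeta)\,d\zeta.
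\]
Differentiating, and integrating by parts in $\zeta$, we find
\[
\partial_{z_j}F=-\int b(z+y\zeta)\,\partial_j\eta(\zeta)\,d\zeta,\qquad
\partial_yF=\int b(z+y\zeta)\,\bigl(\eta-\dv(\zeta\eta)\bigr)(\zeta)\,d\zeta.
\]
These functions are Lipschitz, and for $y=0$ they equal $0$ and $b(z)$. So $y$ and $z'=z-F(y,z)$ form a $W^{2,\infty}$ coordinate system near $p$, in which $g$ and $\kappa$ are still Lipschitz. On the boundary $dz'=dz-b\,dy$, which gives~\eqref{orth} in the new coordinates. We drop the prime.

Let $\sigma(y,z)=(-y,z)$, and for $y<0$ set
\[
\kappa(x)=\kappa(\sigma x),\qquad g^{-1}(x)=\sigma\,g^{-1}(\sigma x)\,\sigma.
\]
Conjugation by $\sigma$ only changes the sign of the entries which appear in~\eqref{orth}. The extensions are thus continuous across $\{y=0\}$, hence Lipschitz. The extension of $e_k$ is in $H^1$, because in the odd case its trace vanishes. We have to check that
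\[
\int\kappa\,\bigl(g^{-1}\nabla e_k\cdot\nabla\chi-\lambda_k^2e_k\chi\bigr)\,dx=0
\]
for every test function $\chi$ supported in a small ball around $0$. By linearity we may assume that $\chi$ is even or odd in $y$. If $\chi$ and $e_k$ have opposite parities, the integrand is odd. If they have the same parity, the integral is twice the integral over $\{y>0\}$. The latter vanishes because the restriction of $\chi$ belongs to the form domain: it is in $H^1(M)$, and in $H^1_0(M)$ when $\chi$ is odd.
\end{proof}

This completes the proof of Theorems~\ref{logthm} and~\ref{main}.

\end{document}
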